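\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{defi}[lemma]{Definition}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\bar V}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Incompressible flows with Maxwell--Stefan diffusion]{Global weak solutions for incompressible multicomponent flows with Maxwell--Stefan diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isothermal liquid mixtures whose partial volumes add up to one. The velocity is not solenoidal, and the pressure gradient drives diffusion. We use the logarithmic entropy of mixing and the Maxwell--Stefan equations, whose mobility degenerates at the pure states. On the three-dimensional torus, and for viscosities obeying the Bresch--Desjardins relation, we construct global weak solutions for arbitrarily large data and any number of species. Regions of pure substance are allowed. The solutions converge exponentially to equilibrium, and a weak--strong uniqueness principle holds. The pressure gradient in the diffusion law is identified, without a defect measure, wherever the density differs from those of the pure species. If the specific volumes take two values, and thus for every binary mixture, the pressure acts on diffusion nowhere else, and the complete system is solved.
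\end{abstract}
\maketitle

\section{Maxwell--Stefan diffusion in a volume-additive liquid}

This paper concerns the global solvability, for large data, of the equations for an isothermal mixture of $N\geq2$ incompressible liquids with a common velocity. The model is derived in \cite{BDD}, and its strong solutions were analysed by Bothe and Druet in \cite{BD}. Each species keeps its specific volume $\V_i>0$. The vector $\rho$ of partial mass densities therefore lies in the closure of the simplex
\[
S:=\Big\{\rho\in\R^N:\ \rho_i>0,\ \sum_i\phi_i=1\Big\},\qquad \phi_i:=\V_i\rho_i .
\]
We assume that $\V$ is not parallel to $1^N=(1,\dots,1)$. The densities of the pure species form the set
\[
\Gamma:=\{1/\V_1,\dots,1/\V_N\},
\]
and the total density $\varrho:=\sum_i\rho_i$ lies between $\varrho_{\min}:=\min\Gamma$ and $\varrho_{\max}:=\max\Gamma$.

\textbf{Bulk.} The balances of mass and momentum are
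\begin{align}
\partial_t\rho_i+\divv(\rho_iv+J^i)&=0,\qquad i=1,\dots,N,\label{mass}\\
\partial_t(\varrho v)+\divv(\varrho v\otimes v-\mathbb S)+\nabla p&=0,\label{mom}
\end{align}
where $\sum_iJ^i=0$. Let $m_i>0$ be the molecular masses, $n_i:=\rho_i/m_i$, $n:=\sum_in_i$ and $y_i:=n_i/n$. With the thermal energy normalised to one, the free energy and the chemical potentials of an ideal mixture are
\[
k(\rho)=\sum_in_i\ln y_i,\qquad \mu_i=\V_ip+\partial_{\rho_i}k(\rho).
\]
The Maxwell--Stefan equations equate the friction force on the $i$-th species with $\rho_i(\nabla\mu_i-\nabla p/\varrho)$. Explicitly,
\begin{equation}\label{MS}
-\sum_jf_{ij}(\rho)\,(\rho_jJ^i-\rho_iJ^j)=n\nabla y_i+\rho_i\Big(\V_i-\frac1\varrho\Big)\nabla p .
\end{equation}
The coefficients $f_{ij}=f_{ji}$ are arbitrary smooth positive functions on $\bar S$. For $\rho\in S$, the system \eqref{MS} is equivalent to $J=-M(\rho)\nabla\mu$, where $M$ is smooth, symmetric and positive semi-definite with kernel $\R1^N$; see \cite{BDMS}. This is the Fick--Onsager form used in \cite{BD}.

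The strength of pressure diffusion is measured by
\begin{equation}\label{sigma}
\sigma:=\sum_i\phi_i\Big(\frac1{\V_i}-\varrho\Big)^2=\sum_i\frac{\rho_i}{\V_i}-\varrho^2=\frac12\sum_{i,j}\phi_i\phi_j\Big(\frac1{\V_i}-\frac1{\V_j}\Big)^2 .
\end{equation}
This function is comparable to $\sum_i\rho_i(\V_i-1/\varrho)^2$ and satisfies $\sigma\geq\dist(\varrho,\Gamma)^2$. It vanishes exactly where all species present have the same specific volume. Multiplying \eqref{mass} by $\V_i$ and summing gives
\begin{equation}\label{vol}
\divv(v+w)=0,\qquad w:=\sum_i\V_iJ^i=\sum_i\Big(\V_i-\frac1\varrho\Big)J^i .
\end{equation}

We write $(\nabla v)_{ij}=\partial_jv_i$ and $\theta:=\divv v$, and we denote by $\mathbb D$ and $\mathbb A$ the symmetric and antisymmetric parts of $\nabla v$. The stress is $\mathbb S=2\eta(\varrho)\mathbb D+\lambda(\varrho)\theta\,\mathbb I$, with $\eta$ smooth on $[\varrho_{\min},\varrho_{\max}]$ and
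\begin{equation}\label{visc}
\eta>0,\qquad 2\eta+3\lambda\geq0,\qquad \lambda=2(\varrho\eta'-\eta).
\end{equation}
The last condition is the Bresch--Desjardins relation \cite{BrD}. Note that \eqref{visc} implies $\eta'>0$. Examples are a constant kinematic viscosity with $\lambda=0$, and $\eta=\eta_0\varrho^{2/3}$, for which the bulk viscosity is zero.

\textbf{Boundary and initial conditions.} We work on the torus $\Omega=\R^3/\mathbb Z^3$ and set $Q_T:=\,]0,T[\,\times\Omega$ for $0<T\le\infty$. The initial data satisfy
\begin{equation}\label{data}
\rho^0:\Omega\to\bar S\text{ measurable},\qquad \varrho^0\in H^1(\Omega),\qquad v^0\in L^2(\Omega),\qquad \bar\rho:=\int_\Omega\rho^0\in S .
\end{equation}
The last condition only says that every species is present somewhere.

\section{State of the art and main results}

\subsection{Earlier work and the method of proof}

If all $\V_i$ coincide, the pressure drops out of \eqref{MS}, and global weak solutions are known from \cite{CJ,MT}. For distinct volumes and constant viscosities, Bothe and Druet \cite{BD} obtained strong solutions in bounded domains for short times, and on any finite interval for data near an equilibrium. Their data are strictly positive, and their solutions may cease to exist when $\varrho$ reaches $\varrho_{\min}$ or $\varrho_{\max}$.

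There are two results for large data, both for constant viscosities. Feireisl, Lu and M\'alek \cite{FLM} treat binary mixtures with a constant mobility and a pressure law much more singular than the logarithm. Druet \cite{Dr} admits the logarithm and any $N$, at the price of a defect measure in the pressure. Both works rely on square integrable gradients of relative chemical potentials, which a Maxwell--Stefan mobility does not provide. Related recent work uses a mobility augmented to be positive definite \cite{BJL}, or capillarity with a strongly singular potential \cite{FFLW}. Relative energy estimates for the model are found in \cite{Dr2}. We know of no existence result for large data with the closure \eqref{MS}.

Our estimates come from the $\kappa$-entropy of Bresch, Desjardins, Giovangigli and Zatorska \cite{BGZ,BDZ}. The Bresch--Desjardins structure was applied to compressible mixtures in \cite{MPZ}, where a cold pressure is part of the model. Here the pressure has no equation of state. Nevertheless, its contribution $\nabla p\cdot\nabla\varrho$ to the entropy balance turns out to control the Fisher information of every species, and then $\sqrt\sigma\,\nabla p$.

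The main difficulty is compactness. The momentum equation defines $p$ only as a distribution. To compare it with the pressure in \eqref{MS}, we must multiply \eqref{mom} by a function of $\varrho$. This produces the product $\mathbb S\nabla\varrho$ of two sequences that converge only weakly in $L^2$. In physical terms, approximate solutions may contain tiny pure droplets, inside which $\nabla p$ is uncontrolled, and these droplets might exert a net force in the limit.

We show that this force vanishes. The gradient part of the effective momentum solves an ordinary differential equation along particle paths, with a source in the Hardy space. The droplets are carried by a small set of particles, and a cut-off function with small BMO norm removes the source on that set. The argument uses the Hardy space estimates of \cite{CLMS}, a logarithmic cut-off as in Jones and Journ\'e \cite{JJ}, and maximal functions along trajectories as in Crippa and De Lellis \cite{CDL}.

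\subsection{Main results}

Let $D_t:=\partial_t+v\cdot\nabla$. For a parameter $\kappa\in\,]0,1[$ we set
\begin{gather*}
z:=\frac{2\nabla\eta(\varrho)}{\varrho},\qquad u:=v+\kappa z,\qquad \mathbb T:=(1-\kappa)\mathbb S+2\kappa\eta\mathbb A,\\
\mathcal E:=\int_\Omega\Big(\frac\varrho2|u|^2+\kappa(1-\kappa)\frac\varrho2|z|^2+k(\rho)\Big).
\end{gather*}
The field $z$ is a gradient. We write the fluxes as $J^i=\sqrt{\rho_i}\,G^i$, so that the diffusive dissipation is
\[
\mathcal D:=\frac12\sum_{i,j}f_{ij}\,\big|\sqrt{\rho_j}\,G^i-\sqrt{\rho_i}\,G^j\big|^2 .
\]
Let $Y\in C_c^\infty([0,\infty[\,\times\Omega;\R^3)$, $b\in C^1(\R)$ and $W=b(\varrho)Y$. By the continuity equation, $D_tW=b(\varrho)D_tY-\varrho b'(\varrho)\theta Y$. In the class below, both $D_tW$ and $\nabla W$ are square integrable, so we can define
\begin{equation}\label{L}
\mathscr L(W):=\int_{Q_\infty}\big(\varrho v\cdot D_tW-\mathbb S:\nabla W\big)+\int_\Omega\varrho^0v^0\cdot W(0).
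\end{equation}
For a smooth solution, \eqref{mom} says that $\mathscr L(W)=\int\nabla p\cdot W$.

\begin{defi}\label{def}
A \emph{global weak solution} with parameter $\kappa$ is a quadruple $(\rho,v,J,\Pi)$ with the following properties for every finite $T$.
\begin{enumerate}[(a)]
\item $\rho\in C([0,T];L^2)$ takes values in $\bar S$, and
\[
\varrho\in L^\infty(0,T;H^1),\qquad v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).
\]
The fields $\nabla\sqrt{\rho_i}$, $G^i$ and $\sqrt\sigma\,\Pi$ belong to $L^2(Q_T)$. Moreover $\sum_iJ^i=0$, and $G^i=0$ where $\rho_i=0$.
\item The equations \eqref{mass} hold in the sense of distributions, and $\rho(0)=\rho^0$.
\item $\mathscr L(Y)=0$ whenever $\divv Y=0$. In particular, \eqref{mom} holds for some distribution $p$.
\item The equations \eqref{MS} hold almost everywhere with $\Pi$ in place of $\nabla p$. For all $Y$, and all $b\in C^1(\R)$ that vanish on $\Gamma$,
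\begin{equation}\label{ident}
\mathscr L(b(\varrho)Y)=\int_{Q_\infty}b(\varrho)\,\Pi\cdot Y .
\end{equation}
\item For almost all $t$, with $\mathcal E(0)$ computed from the data,
\begin{equation}\label{entropy}
\mathcal E(t)+\int_{Q_t}\big(\mathbb T:\nabla v+\mathcal D+\kappa\,\Pi\cdot z\big)\leq\mathcal E(0).
\end{equation}
\end{enumerate}
\end{defi}

The identity \eqref{ident} states that $b(\varrho)\Pi=b(\varrho)\nabla p$. If $\V$ takes exactly two values, then $\sigma=(\varrho-\varrho_{\min})(\varrho_{\max}-\varrho)$ is an admissible function $b$. In that case $\Pi$ is the pressure gradient on the whole set where it enters \eqref{MS}. For small $\kappa$ the integrand in \eqref{entropy} is nonnegative, by Lemmas \ref{lemA} and \ref{lemB} below.

\begin{theo}\label{EX}
Assume \eqref{visc}. There is $\kappa_0\in\,]0,1/2]$, depending only on the constitutive data, such that for every $\kappa\in\,]0,\kappa_0]$ and all initial data \eqref{data} there exists a global weak solution.
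\end{theo}

\begin{theo}\label{DECAY}
Let $\bar v:=\int\varrho^0v^0/\int\varrho^0$ and
\[
\Delta(t):=\|\rho(t)-\bar\rho\|_{L^2}^2+\|\nabla\varrho(t)\|_{L^2}^2+\|v(t)-\bar v\|_{L^2}^2 .
\]
The solutions constructed for Theorem \ref{EX} satisfy $\Delta(t)\leq Ce^{-at}\Delta(0)$ for almost all $t$, where $\Delta(0)$ is computed from the data. The constants $C,a>0$ depend only on the constitutive data, $\kappa$ and $\bar\rho$.
\end{theo}

\begin{theo}\label{WS}
Let $(\hat\rho,\hat v,\hat p)$ be a smooth solution on $[0,T]\times\Omega$ with $\hat\rho\in S$ and $\hat\varrho\notin\Gamma$ everywhere. The latter condition is automatic if $\V$ takes two values. Then every weak solution with $\kappa\leq\kappa_0$ and the same initial data satisfies $(\rho,v,\Pi)=(\hat\rho,\hat v,\nabla\hat p)$ in $Q_T$.
\end{theo}

These results have three limitations. First, constant viscosities and solid walls are not covered. Second, $\kappa$ may be arbitrarily small, but we do not claim \eqref{entropy} for $\kappa=0$. Third, if $\V$ takes three or more values, we do not identify $\Pi$ with $\nabla p$ on the set $\{\varrho\in\Gamma,\ \sigma>0\}$. On this set a mixture of lighter and heavier species has exactly the density of an intermediate pure species.

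\subsection{Road map}

Section \ref{S3} contains the pointwise inequalities behind all estimates. In Section \ref{S4} we solve a problem with a regularised free energy. Section \ref{S5} is the core of the paper: it shows that \eqref{ident} survives weak convergence. Theorem \ref{EX} is proved in Section \ref{S6}, and Theorems \ref{DECAY} and \ref{WS} in Section \ref{S7}. The quoted tools (A1)--(A5) are stated in the Appendix. Constants $c,C>0$ may depend on $\kappa$ unless $\kappa$ is displayed.

\section{Structure of the dissipation}\label{S3}

\subsection{The drift velocity}

Let $(\varrho,v)$ have the regularity of Definition \ref{def}(a) and solve the continuity equation. Then $\varrho\in W^{1,3/2}(Q_T)$. Hence the chain rule applies, and $\nabla\varrho$ and $\theta$ vanish almost everywhere on each level set of $\varrho$. We take the gradient of
\[
\partial_t\eta+\divv(\eta v)+(\varrho\eta'-\eta)\theta=0
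\]
and use \eqref{visc}. This gives
\begin{equation}\label{zeq}
\partial_t(\varrho z)+\divv(\varrho z\otimes v)+\divv\mathbb T'=0,\qquad \mathbb T':=\mathbb S-2\eta\mathbb A .
\end{equation}
We shall use the relations
\begin{equation}\label{TT}
\mathbb T=\mathbb S-\kappa\mathbb T',\qquad \mathbb T-(1-\kappa)\mathbb T'=2\eta\mathbb A,\qquad \int_\Omega\mathbb T:\nabla v\geq c\|\nabla v\|^2_{L^2}.
\end{equation}
The inequality holds because $\mathbb S:\nabla v\geq2\eta|\mathbb D-\frac\theta3\mathbb I|^2$ and, on the torus, $\int2|\mathbb D-\frac\theta3\mathbb I|^2\geq\int|\nabla v|^2$.

\subsection{The diffusive dissipation}

The variables $G^i$ and $\gamma^i:=\nabla\sqrt{\rho_i}$ obey the constraints
\begin{equation}\label{constr}
\sum_i\sqrt{\rho_i}\,G^i=0,\qquad \sum_i\V_i\sqrt{\rho_i}\,\gamma^i=0 .
\end{equation}
The left-hand side of \eqref{MS} equals $\sqrt{\rho_i}\,B^i$, where $B^i:=-\sum_jf_{ij}(\rho_jG^i-\sqrt{\rho_i\rho_j}\,G^j)$. We define
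\begin{gather*}
\mathcal F:=4\sum_i\frac{|\gamma^i-\sqrt{\rho_i}\,l|^2}{m_i},\qquad l:=\frac1n\sum_j\frac{\sqrt{\rho_j}\,\gamma^j}{m_j},\\
\Lambda:=\mathcal D+2\kappa\eta'(\varrho)\Big(\mathcal F-2\sum_iB^i\cdot\gamma^i\Big).
\end{gather*}
For $\rho\in S$ we have $\mathcal F=D^2k(\rho)[\nabla\rho,\nabla\rho]$. The forms $\mathcal D$, $\mathcal F$ and $\Lambda$ are quadratic in $(G,\gamma)$, with coefficients continuous on $\bar S$.

\begin{lemma}\label{lemA}
Under \eqref{constr} we have $\mathcal D\geq c|G|^2$ and $\mathcal F\geq c|\gamma|^2$. There is $\kappa_0>0$ such that
\[
\Lambda\geq c\,(|G|^2+\kappa|\gamma|^2)\qquad\text{for }\kappa\leq\kappa_0 .
\]
For such $\kappa$, the integral of $\Lambda$ is lower semicontinuous along sequences satisfying \eqref{constr} for which $\rho$ converges almost everywhere and $(G,\gamma)$ converges weakly in $L^2$.
\end{lemma}

\begin{proof}
By \eqref{constr},
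\[
\frac12\sum_{i,j}|\sqrt{\rho_j}G^i-\sqrt{\rho_i}G^j|^2=\varrho|G|^2,\qquad l=\sum_i\V_i\sqrt{\rho_i}\,(\sqrt{\rho_i}\,l-\gamma^i).
\]
The first identity gives the bound for $\mathcal D$. The second gives $|l|^2\leq C\mathcal F$, and hence the bound for $\mathcal F$. Since $|B|\leq C|G|$ and $\eta'\geq c$, Young's inequality gives the bound for $\Lambda$.

Now add to $\Lambda$ a large multiple of the squares of the two expressions in \eqref{constr}. Since $\bar S$ is compact, the new form is nonnegative for all $(G,\gamma)$. Its integral is therefore lower semicontinuous, and it agrees with $\Lambda$ under \eqref{constr}.
\end{proof}

From now on $\kappa\leq\kappa_0\leq1/2$ is fixed. The last assertion of the next lemma is a main source of our estimates: it gives a sign to the work of the pressure along $z$.

\begin{lemma}\label{lemB}
Suppose that \eqref{constr} holds, that $\gamma^i=0$ where $\rho_i=0$, and that \eqref{MS} holds with a vector $\Pi$ in place of $\nabla p$. Then
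\[
\sqrt\sigma\,|\Pi|\leq C(|G|+|\gamma|),\qquad \mathcal D+\kappa\,\Pi\cdot z=\Lambda .
\]
\end{lemma}

\begin{proof}
We have $n\nabla y_i=2\sqrt{\rho_i}\,(\gamma^i-\sqrt{\rho_i}\,l)/m_i$. Where $\rho_i>0$, equation \eqref{MS} thus reads
\[
B^i=\frac2{m_i}(\gamma^i-\sqrt{\rho_i}\,l)+\sqrt{\rho_i}\Big(\V_i-\frac1\varrho\Big)\Pi .
\]
This gives the first claim. Multiplying by $2\gamma^i$ and summing, we find $2\sum_iB^i\cdot\gamma^i=\mathcal F-\Pi\cdot\nabla\varrho/\varrho$. This gives the second.
\end{proof}

Both lemmas are algebraic. They apply to arbitrary values of $\rho$, $\nabla\rho$ and $\Pi$ with $\sum_i\V_i\nabla\rho_i=0$.

\subsection{A regularised free energy}

For $0<\eps\leq1$ let
\[
h(\rho):=k(\rho)+\eps\sum_i\rho_i^{-4},\qquad \Theta_i:=\sqrt\eps\,\rho_i^{-2},\qquad e^i:=5\nabla\Theta_i^2,\qquad e:=\sum_ie^i .
\]
Consider smooth fields $\rho\in S$ and $\mu$ with $\mu-\nabla_\rho h(\rho)\in\R\V$. We set $p:=\rho\cdot\mu-h(\rho)$ and $J:=-M(\rho)\nabla\mu$. Then
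\begin{equation}\label{GD}
\nabla p=\sum_i\rho_i\nabla\mu_i,\qquad \sqrt{\rho_i}\,B^i=\rho_i\Big(\nabla\mu_i-\frac{\nabla p}\varrho\Big),\qquad J:\nabla\mu=-\mathcal D .
\end{equation}

\begin{lemma}\label{lemC}
Let $\Xi:=|G|+|\gamma|+|\nabla\Theta|$. Then, with constants independent of $\eps$,
\begin{gather}
\sqrt{\rho_i}\,B^i=n\nabla y_i+\rho_i\Big(\V_i-\frac1\varrho\Big)\nabla p+\phi_ie-e^i,\label{MSe}\\
\mathcal D+\kappa\nabla p\cdot z=\Lambda+10\kappa\eta'|\nabla\Theta|^2,\label{disse}\\
|\nabla p|\leq C\,\Xi\sum_i\rho_i^{-3},\qquad |\nabla p|\leq C_\delta\,\Xi\quad\text{on }\{\sigma\geq\delta\}.\label{gradp}
\end{gather}
\end{lemma}

\begin{proof}
Write $\mu=\nabla_\rho h+\pi\V$. Since $k$ is homogeneous of degree one, $p=\pi-5|\Theta|^2$. Inserting this in \eqref{GD} gives \eqref{MSe}.

Let $H:=D^2h(\rho)$, so that $H[\nabla\rho,\nabla\rho]=\mathcal F+5|\nabla\Theta|^2$. For $a\in\R^N$ with $\V\cdot a=0$, \eqref{GD} yields
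\begin{equation}\label{key}
\Big(\sum_ia_i\Big)\frac{\nabla p}\varrho=H[a,\nabla\rho]-\sum_i\frac{a_i}{\sqrt{\rho_i}}B^i .
\end{equation}
Choosing $a=\partial_{x_s}\rho$ in the $s$-th component and summing over $s$ gives \eqref{disse}.

Next let $\V_i\neq\V_j$. We choose $a_i=\V_j/(\V_j-\V_i)$, $a_j=1-a_i$, and all other entries zero. The Cauchy--Schwarz inequality for $H$ gives $|\nabla p|\leq C(\rho_i^{-3}+\rho_j^{-3})\Xi$. If $\sigma\geq\delta$, then by \eqref{sigma} the pair $(i,j)$ can be chosen with $\phi_i\phi_j\geq c\delta$.
\end{proof}

\section{The regularised problem}\label{S4}

Let $\omega_r$ be a standard spatial mollifier of radius $r$. We set
\[
\rho^{0,\eps}:=(1-r)\,\rho^0*\omega_r+r\bar\rho,\qquad r=\eps^{1/8}.
\]
These data are smooth, lie in $S$ and have mean $\bar\rho$. Moreover $\rho^{0,\eps}\to\rho^0$ in $L^2$, $\varrho^{0,\eps}\to\varrho^0$ in $H^1$, and $\eps\sum_i(\rho^{0,\eps}_i)^{-4}\to0$ uniformly. Let $\mathcal E_\eps$ be $\mathcal E$ with $k$ replaced by $h$. For the data $(\rho^{0,\eps},v^0)$ we then have $\mathcal E_\eps(0)\to\mathcal E(0)$.

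\begin{prop}\label{reg}
For each $\eps\in\,]0,1]$ there are $\rho$, $v$, $G$ and a gradient field $\nabla p$ on $Q_\infty$ with the following properties for every finite $T$.
\begin{enumerate}[(1)]
\item $\rho\in S$ almost everywhere, and $\nabla p\in L^{20/19}(Q_T)$. The equations \eqref{mass}, \eqref{mom} hold weakly with data $(\rho^{0,\eps},v^0)$, and \eqref{constr}, \eqref{MSe} hold almost everywhere.
\item $\mathcal E_\eps(t)+\int_{Q_t}(\mathbb T:\nabla v+\Lambda)\leq\mathcal E_\eps(0)$ for almost all $t$.
\item Uniformly in $\eps$, $\varrho$ is bounded in $L^\infty(0,T;H^1)$, the fields $v$ and $\Theta$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and $G$ and $\gamma$ are bounded in $L^2(Q_T)$.
\item If $b\in C(\bar S)$ vanishes near $\{\sigma=0\}$, then $b(\rho)\nabla p$ is bounded in $L^2(Q_T)$ uniformly in $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We combine the change of variables of \cite{BD} with a Galerkin approximation of the shifted velocity $u$, as in \cite{BGZ,BDZ}.

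\textbf{Step 1}: The scheme.

Let $I:=\,]\varrho_{\min},\varrho_{\max}[$ and $\mathcal N:=\{1^N,\V\}^\perp$. For $\varrho\in I$ and $q\in\mathcal N$, let $\mathscr R(\varrho,q)$ maximise $q\cdot\rho-h(\rho)$ over $\{\rho\in S:\sum_i\rho_i=\varrho\}$. The function $h$ blows up at the boundary of $S$, and its Hessian is positive definite on $\V^\perp$. Hence $\mathscr R$ is well defined and smooth, and $\mathscr R_q$ is positive definite on $\mathcal N$. Moreover, for a smooth function $\alpha$,
\[
\nabla_\rho h(\mathscr R(\varrho,q))\in q+\alpha(\varrho,q)1^N+\R\V .
\]

Let $\mathcal V_K$ be the space of trigonometric polynomials of degree at most $K$. The unknowns are $\varrho$, $u\in\mathcal V_K^3$, $q\in\mathcal V_K\otimes\mathcal N$, and $\zeta\in\mathcal V_K$ with mean zero. We set
\[
\rho:=\mathscr R(\varrho,q),\qquad \mu:=q+\alpha(\varrho,q)1^N+\zeta\V,\qquad v:=u-\kappa z,
\]
and define $p$ and $J$ as before Lemma \ref{lemC}. We require, for all $\psi\in\mathcal V_K^N$ and $Y\in\mathcal V_K^3$,
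\begin{gather}
\partial_t\varrho+\divv(\varrho u)=2\kappa\Delta\eta(\varrho),\label{G1}\\
\int_\Omega\big(\partial_t\rho+\divv(\rho\otimes v+J)\big)\cdot\psi=0,\label{G2}\\
\int_\Omega\big(\varrho D_tu-\divv\mathbb T+\nabla p\big)\cdot Y=0.\label{G3}
\end{gather}
Equation \eqref{G1} is the exact continuity equation for $v$. Therefore \eqref{zeq} holds, and \eqref{G3} is \eqref{mom} tested with $Y$. Initially $\varrho=\varrho^{0,\eps}$, while $u$ and $q$ are the $L^2$ projections of the fields belonging to $(\rho^{0,\eps},v^0)$.

The $1^N$-component of \eqref{G2} follows from \eqref{G1}. The $\V$-component is a linear system that determines $\zeta$, because $M\V\cdot\V>0$. The $\mathcal N$-component and \eqref{G3} are ordinary differential equations for $q$ and $u$, with positive definite mass matrices. After $\partial_t\varrho$ is eliminated by \eqref{G1}, their right-hand sides are locally Lipschitz in $u$, $q$ and $\varrho\in H^s(\Omega;I)$ for large $s$. By (A5) and the contraction principle there is a local solution. It extends as long as $u$ and $q$ stay bounded and $\varrho$ stays in a compact subset of $I$.

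\textbf{Step 2}: The entropy identity.

We may test \eqref{G2} with $\mu$, since its $1^N$-component holds pointwise. By \eqref{GD},
\[
\frac d{dt}\int_\Omega h(\rho)=\int_\Omega(v\cdot\nabla p-\mathcal D).
\]
To this we add \eqref{G3} tested with $u$, and \eqref{zeq} tested with $\kappa(1-\kappa)z$. By \eqref{TT}, the terms containing $\nabla z$ sum to $2\kappa\eta\,\mathbb A:\nabla z$. This vanishes because $\nabla z$ is symmetric. With \eqref{disse} we obtain
\begin{equation}\label{Gal}
\frac d{dt}\mathcal E_\eps+\int_\Omega\big(\mathbb T:\nabla v+\Lambda+10\kappa\eta'|\nabla\Theta|^2\big)=0 .
\end{equation}

Consequently $u$ and $\int\sum_i\rho_i^{-4}$ stay bounded. Since $|q|\leq C\sum_i\rho_i^{-5}$, so does $\int|q|^{4/5}$, and therefore $q$ is bounded in its finite-dimensional space. By (A5), $\varrho$ is uniformly Lipschitz in $x$ on bounded time intervals. We also have $\dist(\varrho,\partial I)\geq c\min_i\rho_i$, so that $\int\dist(\varrho,\partial I)^{-4}$ is bounded. In three dimensions these two facts keep $\varrho$ away from $\partial I$. The solution is thus global.

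\textbf{Step 3}: The limit $K\to\infty$.

The bounds in (3) and (4) follow from \eqref{Gal}, \eqref{TT}, Lemma \ref{lemA} and \eqref{gradp}. By interpolation, $v$ and $\Theta$ are bounded in $L^{10/3}(Q_T)$. Hence $e^i$ is bounded in $L^{5/4}(Q_T)$, uniformly in $K$ and $\eps$. For fixed $\eps$, $\rho_i^{-3}$ is bounded in $L^{20/9}(Q_T)$. By \eqref{gradp}, $\nabla p$ is then bounded in $L^{20/19}(Q_T)$.

The equations show that $\int\rho\cdot\psi$ and $\int\varrho v\cdot Y$ are equicontinuous in time for fixed trigonometric polynomials $\psi$ and $Y$. Along a subsequence, $\rho$ and $\varrho v$ therefore converge in $C([0,T];L^2_{\rm weak})$. The gradient bounds then give strong convergence of $\rho$ and $v$ in $L^2(Q_T)$.

The remaining terms in \eqref{mass}, \eqref{mom}, \eqref{constr} and \eqref{MSe} are linear in weakly convergent quantities, with bounded coefficients that converge almost everywhere. This proves (1). Assertions (2)--(4) follow by lower semicontinuity.
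\end{proof}

\section{Stability of the pressure gradient}\label{S5}

In this section $T$ is finite, and constants may depend on $T$ and on the assumed bounds.

\begin{prop}\label{stab}
Let $(\varrho_\eps,v_\eps,\nabla p_\eps)$ be weak solutions of the continuity equation and of \eqref{mom}, with $\varrho_{\min}\leq\varrho_\eps\leq\varrho_{\max}$ and $\nabla p_\eps\in L^1(Q_T)$. Assume the following as $\eps\to0$.
\begin{enumerate}[(i)]
\item $\varrho_\eps$ is bounded in $L^\infty(0,T;H^1)$, and $v_\eps$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
\item $(\varrho_\eps,v_\eps)\to(\varrho,v)$ in $L^2(Q_T)$, and the initial data converge to $(\varrho^0,v^0)$ in $L^2(\Omega)$.
\item $b(\varrho_\eps)\nabla p_\eps\rightharpoonup b(\varrho)\Pi$ in $L^2(Q_T)$ for every $b\in C_c(\R\setminus\Gamma)$.
\end{enumerate}
Then \eqref{ident} holds for all $b\in C_c^\infty(\R\setminus\Gamma)$ and all $Y\in C_c^\infty([0,T[\,\times\Omega;\R^3)$.
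\end{prop}

No bound on $\nabla p_\eps$ is assumed where $\varrho_\eps$ is close to $\Gamma$. We prepare the proof with three lemmas. They concern a single solution, and we omit the index $\eps$ in them.

\subsection{An equation for the gradient part of the effective momentum}

Let $\mathbb Q:=\nabla\Delta^{-1}\divv$ and $\mathbb P:={\rm Id}-\mathbb Q$. We set
\[
\mathfrak m:=\varrho(v+z),\qquad \xi:=\mathbb Q\mathfrak m,\qquad g:=\mathbb P\mathfrak m .
\]

\begin{lemma}\label{hardy}
We have
\begin{equation}\label{xi}
\partial_t\xi+\divv(\xi\otimes v)+\nabla p=\mathcal C,\qquad \mathcal C:=\mathbb P\divv(\xi\otimes v)-\mathbb Q\divv(g\otimes v).
\end{equation}
For almost every $t$ we have $\mathcal C(t)\in L^1(\Omega)$, and for all bounded fields $\Phi$
\begin{equation}\label{bmo}
\Big|\int_\Omega\mathcal C\cdot\Phi\Big|\leq C\|\mathfrak m\|_{L^2}\|\nabla v\|_{L^2}\|\Phi\|_{\rm BMO}.
\end{equation}
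In particular, $\|\mathcal C\|_{L^1(Q_T)}\leq C$.
\end{lemma}

\begin{proof}
Adding \eqref{mom} and \eqref{zeq} gives
\[
\partial_t\mathfrak m+\divv(\mathfrak m\otimes v)+\nabla p=\divv(2\eta\mathbb A).
\]
The right-hand side is solenoidal, so applying $\mathbb Q$ gives \eqref{xi}.

Write $\xi=\nabla a$. Then
\[
\divv(\xi\otimes v)=\nabla(v\cdot\xi)+\mathcal J,\qquad \mathcal J_i:=\sum_j(\partial_ia\,\partial_jv_j-\partial_ja\,\partial_iv_j).
\]
Since $\divv g=0$, the fields $\divv(g\otimes v)$ and $(g\cdot\nabla)v$ have the same divergence. Therefore
\[
\mathcal C=\mathbb P\mathcal J-\mathbb Q\big((g\cdot\nabla)v\big).
\]
The components of $\mathcal J$ and of $(g\cdot\nabla)v$ are div--curl products, and (A3) gives \eqref{bmo}.
\end{proof}

\subsection{Material sets}

By (A2) there is a finite measure $\nu$ on the integral curves $X$ of $v$ whose marginal at time $t$ is $\varrho(t)\,dx$. We call $E\subset Q_T$ \emph{material} if, for $\nu$-almost every curve, $t\mapsto1_E(t,X(t))$ is constant almost everywhere. In this case $\varrho1_E$ solves the continuity equation, and the curves in $E$ have measure $T^{-1}\int_E\varrho$. Inclusions of sets are understood up to null sets.

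\begin{lemma}\label{paths}
\begin{enumerate}[(1)]
\item Let $F\in L^2(Q_T)$ and $\partial_tF+\divv(Fv)=f\in L^1(Q_T)$. Along almost every curve, $F/\varrho$ belongs to $W^{1,1}(0,T)$ and has derivative $f/\varrho$.
\item Every measurable $U\subset Q_T$ is contained in a material set $U^*$ with
\[
|U^*|\leq C\,\nu\big(\{X:\ X\text{ spends positive time in }U\}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let a superscript $r$ denote convolution with $\omega_r$. By (A1),
\[
\partial_tF^r+\divv(F^rv)\to f\ \text{ in }L^1,\qquad \partial_t\varrho^r+\divv(\varrho^rv)\to0\ \text{ in }L^2 .
\]
Hence $F^r/\varrho^r\to F/\varrho$ and $D_t(F^r/\varrho^r)\to f/\varrho$ in $L^1(Q_T)$. The chain rule along the curves holds for $F^r/\varrho^r$. These functions therefore converge in $L^1(\nu;W^{1,1}(0,T))$.

(2) Restrict $\nu$ to the curves that spend positive time in $U$. The marginals of the restriction have the form $\varrho\beta$ with $0\leq\beta\leq1$, and they solve the continuity equation. By (1), $\beta$ is constant along almost every curve. The other curves spend no time in $U$, so $\beta=1$ almost everywhere in $U$. We take $U^*:=\{\beta=1\}$ and note that $\varrho_{\min}|U^*|\leq\int_{Q_T}\varrho\beta$.
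\end{proof}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$. The next lemma says that few particles ever come close to a small material set.

\begin{lemma}\label{hull}
If $E$ is material and $s>0$, then $|\{\mathcal M1_E>s\}^*|\leq Cs^{-1}|E|^{1/6}$.
\end{lemma}

\begin{proof}
Let $a_r:=(\varrho1_E)*\omega_r$. Since $\varrho1_E$ solves the continuity equation,
\[
D_ta_r(x)=\int(\varrho1_E)(x')\,\big(v(x)-v(x')\big)\cdot\nabla\omega_r(x-x')\,dx' .
\]
Set $F:=\mathcal M|\nabla v|$. By (A4), for all $r>0$,
\[
a_r+|D_ta_r|\leq C\Phi,\qquad \Phi:=(1+F)\,\mathcal M1_E+\mathcal M(F1_E).
\]
Along almost every curve, and for all rational $r$, it follows that
\[
\sup_ta_r(t,X(t))\leq C\int_0^T\Phi(t,X(t))\,dt .
\]
We also have $\mathcal M1_E\leq C\sup_{r\in\mathbb Q_+}a_r$, where $\mathbb Q_+$ denotes the positive rationals. A curve that spends positive time in $\{\mathcal M1_E>s\}$ thus satisfies $\int_0^T\Phi(t,X(t))\,dt\geq cs$. The maximal inequalities in $L^2$ and $L^{3/2}$ give
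\[
\|\Phi\|_{L^1(Q_T)}\leq C(1+\|F\|_{L^2})\big(|E|^{1/2}+|E|^{1/6}\big)\leq C|E|^{1/6}.
\]
Chebyshev's inequality and Lemma \ref{paths}(2) finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}

Fix $b$ and $Y$, and let $\delta_0:=\frac12\dist({\rm supp}\,b,\Gamma)$. Let $0<\delta\leq\delta_0$ and $L\in\mathbb N$. We set
\[
\varrho^\ell:=\varrho*\omega_\ell,\qquad W_\ell:=b(\varrho^\ell)Y,\qquad D_t^\eps:=\partial_t+v_\eps\cdot\nabla .
\]
The field $W_\ell$ is smooth in $x$, Lipschitz in $t$, and bounded uniformly in $\ell$. We write $o$ for any quantity such that $\lim_{\ell\to0}\limsup_{\eps\to0}|o|=0$ for fixed $\delta$ and $L$. Constants $C$ are independent of $\eps$, $\ell$, $\delta$ and $L$.

\textbf{Step 1}: Reduction.

For fixed $\ell$, we pass to the limit in the weak form of \eqref{mom} and find $\int\nabla p_\eps\cdot W_\ell\to\mathscr L(W_\ell)$. By (A1), $D_t\varrho^\ell\to-\varrho\theta$ in $L^2(Q_T)$ as $\ell\to0$. Hence $D_tW_\ell$ and $\nabla W_\ell$ converge in $L^2(Q_T)$, and $\mathscr L(W_\ell)\to\mathscr L(b(\varrho)Y)$. In view of (iii), and since $\delta$ and $L$ are arbitrary, it suffices to prove
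\begin{equation}\label{goal}
\Big|\int_{Q_T}\big(b(\varrho^\ell)-b(\varrho_\eps)\big)\nabla p_\eps\cdot Y\Big|\leq C\Big(\delta+\frac1L\Big)+o .
\end{equation}

\textbf{Step 2}: Choice of a small material set.

All curves and material sets now refer to $v_\eps$. Let $F:=\varrho_\eps-\varrho^\ell$. Lemma \ref{paths}(1), applied to $\varrho_\eps^2$, shows that $F$ has along the curves the derivative
\[
\dot F=-\varrho_\eps\theta_\eps-D^\eps_t\varrho^\ell .
\]
We have $\|F\|_{L^2}=o$ and $\limsup_{\eps\to0}\|\dot F\|_{L^2}\leq C$. Along each curve,
\[
\sup_tF^2\leq\frac1T\int_0^TF^2\,dt+2\int_0^T|F||\dot F|\,dt .
\]
By Lemma \ref{paths}(2), the set $E_0:=\{|F|>\delta\}^*$ therefore has measure $o$. We define
\[
E_{j+1}:=\{\mathcal M1_{E_j}>e^{-L}\}^*,\qquad j=0,\dots,L-1 .
\]
These material sets increase with $j$, and $|E_L|=o$ by Lemma \ref{hull}. Since $\mathcal C_\eps$ is bounded in $L^1(Q_T)$, there is an index $j<L$ such that
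\begin{equation}\label{pigeon}
\int_{E_{j+1}\setminus E_j}|\mathcal C_\eps|\leq\frac CL .
\end{equation}
We set $E:=E_j$.

\textbf{Step 3}: The terms controlled by (iii).

Fix a nonnegative $\tilde b\in C_c(\R\setminus\Gamma)$ equal to one on the $\delta_0$-neighbourhood of ${\rm supp}\,b$. Outside $E$ we have $|b(\varrho^\ell)-b(\varrho_\eps)|\leq C\delta\,\tilde b(\varrho_\eps)$. By (iii), the complement of $E$ contributes at most $C\delta$ to \eqref{goal}. Moreover,
\[
\int_E|b(\varrho_\eps)\nabla p_\eps|\leq C|E|^{1/2}=o .
\]
It remains to estimate $\int_E\nabla p_\eps\cdot W_\ell$.

\textbf{Step 4}: Inertia.

We apply Lemma \ref{paths}(1) to \eqref{xi} and integrate by parts along the curves in $E$:
\[
\int_E\nabla p_\eps\cdot W_\ell=\int_E\mathcal C_\eps\cdot W_\ell+\int_E\xi_\eps\cdot D_t^\eps W_\ell+\int_{\{X\text{ in }E\}}\Big(\frac{\xi_\eps}{\varrho_\eps}\cdot W_\ell\Big)\Big|_{t=0^+}d\nu .
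\]
The field $\xi_\eps$ is bounded in $L^\infty(0,T;L^2)$. By Fatou's lemma, the initial values of $\xi_\eps/\varrho_\eps$ along the curves are bounded in $L^2(\nu)$. The last term is thus at most $C|E|^{1/2}=o$.

The middle term is at most
\[
C\|(v_\eps-v)\cdot\nabla W_\ell\|_{L^2(Q_T)}+C\|D_tW_\ell\|_{L^2(E)} .
\]
This is $o$, by (ii) and because the fields $D_tW_\ell$ converge in $L^2(Q_T)$.

\textbf{Step 5}: The source.

Define
\[
\psi:=\Big(1+\frac1L\ln\mathcal M1_E\Big)_+ .
\]
Then $1_{E_j}\leq\psi\leq1_{E_{j+1}}$, and $\|\psi(t)\|_{\rm BMO}\leq C/L$ by (A4). By \eqref{pigeon} we may replace $\int_E\mathcal C_\eps\cdot W_\ell$ by $\int\psi\,\mathcal C_\eps\cdot W_\ell$, with an error $C/L$.

Choose $r=r(\ell,L)\leq1$ with $r\|\nabla W_\ell\|_{L^\infty}\leq1/L$, and let $\psi^r:=\psi*\omega_r$. Let $\mathcal C$ be defined by \eqref{xi} for the limit $(\varrho,v)$. The proof of Lemma \ref{hardy} shows that $\mathcal C\in L^1(Q_T)$. We split
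\begin{equation}\label{split}
\int\psi\,\mathcal C_\eps\cdot W_\ell=\int(\psi-\psi^r)\,\mathcal C_\eps\cdot W_\ell+\int\psi^r(\mathcal C_\eps-\mathcal C)\cdot W_\ell+\int\psi^r\,\mathcal C\cdot W_\ell .
\end{equation}

On balls of radius at least $r$, the mean of $|\psi-\psi^r|$ is at most $C\|\psi\|_{\rm BMO}$. On smaller balls, the mean oscillation of $(\psi-\psi^r)W_\ell$ is at most $C\|\psi\|_{\rm BMO}+Cr\|\nabla W_\ell\|_{L^\infty}$. Hence $\|(\psi-\psi^r)W_\ell\|_{\rm BMO}\leq C/L$. By \eqref{bmo}, the first term in \eqref{split} is at most $C/L$.

Next, $\mathfrak m_\eps=\varrho_\eps v_\eps+2\nabla\eta(\varrho_\eps)$ is bounded in $L^2(Q_T)$ and converges strongly in $L^2(0,T;H^{-1})$. The same holds for $\xi_\eps$ and $g_\eps$. We write
\[
\xi_\eps\otimes v_\eps-\xi\otimes v=\xi_\eps\otimes(v_\eps-v)+(\xi_\eps-\xi)\otimes v,
\]
and similarly for $g_\eps$. Since $v\in L^2(0,T;H^1)$, it follows that $\mathcal C_\eps\to\mathcal C$ in $L^1(0,T;H^{-s})$ for large $s$. For fixed $\ell$, the field $\psi^rW_\ell$ is bounded in $L^\infty(0,T;H^s)$. The second term in \eqref{split} is therefore $o$.

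Finally, $0\leq\psi^r\leq1$ and $\int\psi^r\leq|E_L|=o$, while $\mathcal C$ is a fixed integrable function. The third term is thus $o$ as well. This proves \eqref{goal}. \qed

\section{Proof of the theorem on global existence}\label{S6}

Let $(\rho_\eps,v_\eps,G_\eps,\nabla p_\eps)$ be given by Proposition \ref{reg}. We pass to subsequences without relabelling, and use a diagonal argument in $T$.

By \eqref{mass} and the Aubin--Lions lemma, $\rho_\eps\to\rho$ in $L^2(Q_T)$ and almost everywhere. We may assume that $v_\eps$, $G_\eps$ and $\gamma_\eps$ converge weakly in the spaces of Proposition \ref{reg}(3). The limit satisfies \eqref{mass} and \eqref{constr}. It also satisfies $\rho\in C([0,T];L^2)$ and $\rho(0)=\rho^0$, because $\rho\in L^2(0,T;H^1)$ and $\partial_t\rho\in L^2(0,T;H^{-1})$.

For a countable dense family of functions $b\in C(\bar S)$ vanishing near $\{\sigma=0\}$, we may also assume that $b(\rho_\eps)\nabla p_\eps$ converges weakly in $L^2(Q_T)$. Multiplying two of these functions shows that the limits are consistent. Hence there is a measurable field $\Pi$, which we set to zero on $\{\sigma=0\}$, such that
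\begin{equation}\label{Pi}
b(\rho_\eps)\nabla p_\eps\rightharpoonup b(\rho)\Pi\quad\text{in }L^2(Q_T)
\end{equation}
for every such $b$.

\subsection{The Maxwell--Stefan equations}

By \eqref{MSe}, with the index $\eps$ omitted,
\begin{equation}\label{r}
r^i:=\sqrt{\rho_i}\,B^i-n\nabla y_i=\phi_i\Big[\Big(1-\frac1{\V_i\varrho}\Big)\nabla p+e\Big]-e^i .
\end{equation}
The fields $r^i_\eps/\sqrt{\rho_{i,\eps}}$ are bounded in $L^2(Q_T)$, and $\sum_ir^i_\eps=0$. The weak limit of $r^i_\eps$ is $\sqrt{\rho_i}\,B^i-n\nabla y_i$, formed with the limit fields. We must show that it equals $\rho_i(\V_i-1/\varrho)\Pi$.

Fix a set $\mathcal I$ of indices, and consider the part of $Q_T$ where the limit $\rho_i$ is positive exactly for $i\in\mathcal I$. On this part, $r^i_\eps\to0$ in measure for $i\notin\mathcal I$. Also $e^i_\eps=-20\eps\rho_{i,\eps}^{-5}\nabla\rho_{i,\eps}\to0$ in measure for $i\in\mathcal I$.

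Suppose first that all $\V_i$ with $i\in\mathcal I$ coincide. Then the bracket in \eqref{r} is the same for all $i\in\mathcal I$. Summing over $\mathcal I$ shows that it tends to zero in measure. Hence $r^i_\eps\to0$ in measure for all $i$. The weak limit is zero, and so is $\rho_i(\V_i-1/\varrho)$.

Otherwise $\sigma>0$ on this part, and $\nabla p_\eps$ is bounded in measure there by Proposition \ref{reg}(4). For $i\notin\mathcal I$ we have $\phi_{i,\eps}\to0$, so \eqref{r} gives $e^i_\eps\to0$ in measure. Since the $e^i_\eps$ are bounded in $L^{5/4}$, all of them tend to zero in $L^1$ on this part. We multiply \eqref{r} by $b(\rho_\eps)$ and conclude with \eqref{Pi}.

Thus \eqref{MS} holds with $\Pi$ in place of $\nabla p$. Lemma \ref{lemB} gives $\sqrt\sigma\,\Pi\in L^2(Q_T)$.

\subsection{Strong convergence of the velocity}

We first omit the index $\eps$. Since $\nabla p\in L^1(Q_T)$, we may test \eqref{mom} with $Y/\varrho^\ell$ and let $\ell\to0$, using (A1). This gives
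\[
\partial_tv=\divv\frac{\mathbb S}\varrho+f,\qquad f:=-\mathbb S\nabla\frac1\varrho-(v\cdot\nabla)v-\frac{\nabla p}\varrho\in L^1(Q_T).
\]
The second expression in \eqref{sigma} gives
\[
\partial_t\sigma+\divv\Big(\sigma v+\sum_i\frac{J^i}{\V_i}\Big)=\varrho^2\theta .
\]
Hence $\sigma$ is bounded in $L^\infty(Q_T)\cap L^2(0,T;H^1)$, and $\partial_t\sigma$ is bounded in $L^2(0,T;H^{-1})$.

We have $\sum_i\V_i^{-1}\rho_i(\V_i-1/\varrho)=-\sigma/\varrho$. By \eqref{r}, $\sigma\nabla p$ is therefore bounded in $L^{5/4}(Q_T)$, and so $\sigma f$ is bounded in $L^1(Q_T)$. Mollifying $\sigma$ and $v$ in space justifies the product rule
\[
\partial_t(\sigma v)=\sigma\divv(\mathbb S/\varrho)+\sigma f+v\,\partial_t\sigma .
\]
The right-hand side is bounded in $L^1(0,T;H^{-s})$ for large $s$. Moreover $\sigma v$ is bounded in $L^1(0,T;W^{1,3/2})$. By \cite[Corollary 4]{Si}, $\sigma_\eps v_\eps\to\sigma v$ in $L^1(Q_T)$. Since $v_\eps$ is bounded in $L^{10/3}(Q_T)$, we obtain
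\begin{equation}\label{v1}
v_\eps\to v\quad\text{in }L^2(\{\sigma>0\}).
\end{equation}

On the complement we use \eqref{vol}. We have $|w_\eps|\leq C\sqrt{\sigma_\eps}\,|G_\eps|$, and hence
\begin{equation}\label{v2}
w_\eps\to0=w\quad\text{in }L^{10/7}(\{\sigma=0\}).
\end{equation}
The field $\mathbb P(\varrho_\eps v_\eps)$ is bounded in $L^2(0,T;W^{1,3/2})$, and by \eqref{mom} its time derivative is bounded in $L^2(0,T;H^{-s})$. It therefore converges strongly in $L^2(Q_T)$. Since $v_\eps+w_\eps$ and $v+w$ are solenoidal,
\begin{align*}
\int_{Q_T}\varrho_\eps|v_\eps-v|^2={}&\int_{Q_T}\mathbb P\big(\varrho_\eps(v_\eps-v)\big)\cdot(v_\eps+w_\eps-v-w)\\
&-\int_{Q_T}\varrho_\eps(v_\eps-v)\cdot(w_\eps-w).
\end{align*}
The first integral on the right tends to zero. So does the second, by \eqref{v1} and \eqref{v2}. Thus $v_\eps\to v$ in $L^2(Q_T)$.

\subsection{Conclusion}

Property (c) of Definition \ref{def} now follows by passing to the limit in \eqref{mom}. Since $\sigma\geq\dist(\varrho,\Gamma)^2$, \eqref{Pi} implies hypothesis (iii) of Proposition \ref{stab}. That proposition gives \eqref{ident} for $b\in C_c^\infty(\R\setminus\Gamma)$.

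Let $b\in C^1(\R)$ vanish on $\Gamma$. We choose $b_j\in C_c^\infty(\R\setminus\Gamma)$ such that, on $[\varrho_{\min},\varrho_{\max}]\setminus\Gamma$,
\[
|b_j|\leq C\dist(\cdot,\Gamma),\qquad |b_j'|\leq C,\qquad (b_j,b_j')\to(b,b')\ \text{pointwise}.
\]
Recall that $\nabla\varrho$ and $\theta$ vanish almost everywhere on $\{\varrho\in\Gamma\}$, and that $\dist(\varrho,\Gamma)\Pi\in L^2(Q_T)$. Dominated convergence gives \eqref{ident} for $b$.

Finally, \eqref{entropy} follows from Proposition \ref{reg}(2) and Lemmas \ref{lemA} and \ref{lemB}. Redefining $G^i$ as zero where $\rho_i=0$ leaves $J$ unchanged and can only decrease $\mathcal D$. Theorem \ref{EX} is proved. \qed

\section{Long-time behaviour and weak--strong uniqueness}\label{S7}

By Lemma \ref{lemA}, $D^2k\geq c$ on $\V^\perp$. Since $k$ is homogeneous and continuous on $\bar S$, the function $k(\rho|\hat\rho):=k(\rho)-\nabla_\rho k(\hat\rho)\cdot\rho$ satisfies
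\begin{equation}\label{relk}
c|\rho-\hat\rho|^2\leq k(\rho|\hat\rho)\leq C|\rho-\hat\rho|^2
\end{equation}
for $\rho\in\bar S$ and $\hat\rho$ in a compact subset of $S$.

\subsection{Proof of Theorem \ref{DECAY}}

We work with the Galerkin solutions. They conserve $\bar\rho_K:=\int\rho$ and $\bar v_K:=\int\varrho v/\int\varrho$, and these converge to $\bar\rho$ and $\bar v$. Since $\int\varrho z=0$, the functional
\[
\mathcal G:=\int_\Omega\Big(\frac\varrho2|u-\bar v_K|^2+\kappa(1-\kappa)\frac\varrho2|z|^2+k(\rho|\bar\rho_K)+|\Theta|^2\Big)
\]
differs from $\mathcal E_\eps$ by a constant.

For large $K$ we have $\rho_i\geq\bar\rho_i/2$ on a set whose measure is bounded below. On that set $\Theta_i^2\leq C\eps$. Poincar\'e's inequality and \eqref{relk} therefore give
\[
\mathcal G\leq C\big(\|\nabla v\|_{L^2}^2+\|\gamma\|_{L^2}^2+\|\nabla\Theta\|_{L^2}^2\big)+C\eps .
\]
By \eqref{Gal}, $\mathcal G'+a\mathcal G\leq C\eps$, and so $\mathcal G(t)\leq e^{-at}\mathcal G(0)+C\eps$. We let $K\to\infty$ and then $\eps\to0$. Lower semicontinuity and \eqref{relk} give the claim. \qed

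\subsection{Proof of Theorem \ref{WS}}

Hats denote quantities of the smooth solution. In particular $\hat k':=\nabla_\rho k(\hat\rho)$ and $\hat H:=D^2k(\hat\rho)$. We use the relative $\kappa$-entropy (compare \cite{BNV})
\[
\mathcal R:=\int_\Omega\Big(\frac\varrho2|u-\hat u|^2+\kappa(1-\kappa)\frac\varrho2|z-\hat z|^2+k(\rho|\hat\rho)\Big).
\]
It controls the squares of the $L^2$ norms of $v-\hat v$, $z-\hat z$, $\rho-\hat\rho$ and $\nabla(\varrho-\hat\varrho)$.

By a cut-off in time, all weak formulations hold on $Q_t$ for almost every $t$, with a boundary term at time $t$. We write $\mathscr L_t$ for the corresponding version of \eqref{L}. Fix $\chi\in C_c^\infty(\R)$ equal to one near $\Gamma$ and zero near the range of $\hat\varrho$. Set $Z:=\kappa\hat z-\hat w$.

\textbf{Step 1}: The relative entropy inequality.

By \eqref{L} and \eqref{zeq},
\begin{align*}
\Big[\int_\Omega\varrho u\cdot\hat u\Big]_0^t&=\int_{Q_t}(\varrho u\cdot D_t\hat u-\mathbb T:\nabla\hat u)-\mathscr L_t(\hat u),\\
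\Big[\int_\Omega\varrho z\cdot\hat z\Big]_0^t&=\int_{Q_t}(\varrho z\cdot D_t\hat z+\mathbb T':\nabla\hat z).
\end{align*}
The field $\hat u-Z=\hat v+\hat w$ is solenoidal. Properties (c) and (d) thus give
\[
\mathscr L_t(\hat u)=\mathscr L_t(\chi(\varrho)Z)+\int_{Q_t}(1-\chi(\varrho))\,\Pi\cdot Z .
\]
We test \eqref{mass} with $\hat k'$ and use $\hat H\hat\rho=0$. This gives
\[
\Big[\int_\Omega\rho\cdot\hat k'\Big]_0^t=\int_{Q_t}\Big(J:\nabla\hat k'+\hat J:\nabla\big(\hat H(\rho-\hat\rho)\big)\Big)+O\Big(\int_0^t\mathcal R\Big).
\]
Up to errors of size $O(|v-\hat v|+|\varrho-\hat\varrho|)$, we have
\[
\varrho D_t\hat u=\divv\hat{\mathbb T}-\nabla\hat p,\qquad \varrho D_t\hat z=-\divv\hat{\mathbb T}' .
\]
We combine these relations with \eqref{entropy} and with the continuity equation, tested with $|\hat u|^2$ and $|\hat z|^2$. By \eqref{TT}, the viscous terms involving $z$ and $\hat z$ pair an antisymmetric tensor with a gradient field, and they vanish. By \eqref{vol}, $\int(v-\hat v)\cdot\nabla\hat p=-\int(w-\hat w)\cdot\nabla\hat p$. The result is
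\begin{equation}\label{rel}
\mathcal R(t)+\int_{Q_t}(\mathbb T-\hat{\mathbb T}):\nabla(v-\hat v)\leq\int_{Q_t}\Psi+\mathscr L_t(\chi(\varrho)Z)+C\int_0^t\mathcal R,
\end{equation}
where
\begin{align*}
\Psi:={}&-\Lambda-J:\nabla\hat k'-\hat J:\nabla\big(\hat H(\rho-\hat\rho)\big)\\
&+\big(\kappa(z-\hat z)-(w-\hat w)\big)\cdot\nabla\hat p+(1-\chi(\varrho))\,\Pi\cdot Z .
\end{align*}
By \eqref{TT}, the integral on the left of \eqref{rel} is at least $c\|\nabla(v-\hat v)\|^2_{L^2(Q_t)}-C\int_0^t\mathcal R$.

\textbf{Step 2}: We show that $\Psi\leq C|\rho-\hat\rho|^2$.

Choose $\delta>0$ so small that $|\rho-\hat\rho|\leq\delta$ implies $\chi(\varrho)=0$ and confines $\rho$ to a compact subset of $S$. Where $|\rho-\hat\rho|>\delta$, Lemmas \ref{lemA} and \ref{lemB} give
\[
\Psi\leq-c(|G|^2+|\gamma|^2)+C(1+|G|+|\gamma|)\leq C\leq C_\delta|\rho-\hat\rho|^2 .
\]

Where $|\rho-\hat\rho|\leq\delta$, let $k':=\nabla_\rho k(\rho)$ and $P:=\V\otimes\Pi+\nabla k'$. Then $J=-M(\rho)P$ and $J:P=-\mathcal D$. Expanding the products and using $\Lambda=\mathcal D+\kappa\Pi\cdot z$, we verify that
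\[
\Psi=(J-\hat J):(P-\nabla\hat\mu)-\kappa(z-\hat z)\cdot(\Pi-\nabla\hat p)+\hat J:\nabla\big(k'-\hat k'-\hat H(\rho-\hat\rho)\big).
\]
Let $A:=(\nabla(\rho-\hat\rho),\Pi-\nabla\hat p)$. Up to $O(|\rho-\hat\rho||A|+|\rho-\hat\rho|^2)$, the last term vanishes. Up to the same error, the first two terms equal $-(\mathcal D+\kappa\Pi\cdot z)$ evaluated at the state $\rho$, with $A$ in place of $(\nabla\rho,\Pi)$. Since $\sigma\geq c$ here, Lemmas \ref{lemA} and \ref{lemB} bound this quantity above by $-c|A|^2$. Young's inequality gives the claim.

\textbf{Step 3}: The pressure near the pure densities.

Let $W:=\chi(\varrho)Z$, and let $\iota$ be the indicator function of $\{\varrho\in{\rm supp}\,\chi\}$. Then $\iota\leq C|\varrho-\hat\varrho|^2$. In $\mathscr L_t(W)$ we subtract $\hat v$ from $v$ and $\hat{\mathbb S}$ from $\mathbb S$, and integrate the smooth parts by parts:
\begin{align*}
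\mathscr L_t(W)={}&\int_{Q_t}\Big(\varrho(v-\hat v)\cdot D_tW-(\mathbb S-\hat{\mathbb S}):\nabla W+(\divv\hat{\mathbb S}-\varrho D_t\hat v)\cdot W\Big)\\
&-\int_\Omega\big(\varrho(v-\hat v)\cdot W\big)(t).
\end{align*}
We have
\[
|W|\leq C\iota,\qquad |D_tW|\leq C\iota\,(1+|v-\hat v|+|\theta-\hat\theta|),\qquad |\nabla W|\leq C\iota\,(1+|\nabla(\varrho-\hat\varrho)|).
\]
For every $\tau>0$, it follows that
\[
|\mathscr L_t(W)|\leq\tau\|\nabla(v-\hat v)\|_{L^2(Q_t)}^2+C_\tau\int_0^t\mathcal R+\frac12\mathcal R(t)+C\|(\varrho-\hat\varrho)(t)\|_{L^2}^2,
\]
where the last constant is independent of $\tau$. To treat the last term, we multiply
\[
(\partial_t+\hat v\cdot\nabla)(\varrho-\hat\varrho)=-(v-\hat v)\cdot\nabla\varrho-\varrho\theta+\hat\varrho\hat\theta
\]
by the bounded function $\varrho-\hat\varrho$. This gives
\[
\|(\varrho-\hat\varrho)(t)\|_{L^2}^2\leq\tau\|\nabla(v-\hat v)\|_{L^2(Q_t)}^2+C_\tau\int_0^t\mathcal R .
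\]

For small $\tau$, \eqref{rel} now yields $\mathcal R(t)\leq C\int_0^t\mathcal R$. By Gronwall's lemma, $\rho=\hat\rho$ and $v=\hat v$. Then \eqref{ident} gives $\Pi=\nabla\hat p$. \qed

\appendix

\section{Auxiliary statements}

We use the following known results in their periodic versions. Maximal functions and BMO norms refer to the periodic extension to $\R^3$.

\textbf{(A1)} Commutators \cite{DL}. Let $v\in L^2(0,T;H^1)$. As $r\to0$, the commutator
\[
\divv\big((F*\omega_r)v\big)-\big(\divv(Fv)\big)*\omega_r
\]
tends to zero in $L^1(Q_T)$ if $F\in L^2(Q_T)$, and in $L^2(Q_T)$ if $F\in L^\infty(Q_T)$.

\textbf{(A2)} Superposition \cite[Theorem 8.2.1]{AGS}. Let $\varrho\geq0$ be a weakly continuous solution of $\partial_t\varrho+\divv(\varrho v)=0$ with finite mass and $\int_{Q_T}\varrho|v|^2<\infty$. Then there is a finite measure on the absolutely continuous solutions of $\dot X=v(t,X)$ whose marginal at each time $t$ is $\varrho(t)\,dx$.

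\textbf{(A3)} Div--curl products \cite{CLMS}. If $g\in L^2$ is solenoidal and $a\in H^1$, then $g\cdot\nabla a$ belongs to the Hardy space $\mathcal H^1$, with norm at most $C\|g\|_{L^2}\|\nabla a\|_{L^2}$. This covers the expressions $\partial_ia\,\partial_jb-\partial_ja\,\partial_ib$ with $a,b\in H^1$. The operators $\mathbb P$ and $\mathbb Q$ are bounded on $\mathcal H^1$, whose dual is BMO.

\textbf{(A4)} Maximal functions. The operator $\mathcal M$ is bounded on $L^s$ for $s>1$. For $v\in H^1$ and almost all $x,x'$,
\[
|v(x)-v(x')|\leq C|x-x'|\,\big(\mathcal M|\nabla v|(x)+\mathcal M|\nabla v|(x')\big);
\]
see \cite{CDL}. If $0<\mathcal MF<\infty$ almost everywhere, then $\|\ln\mathcal MF\|_{\rm BMO}\leq C$ with an absolute constant \cite{CR}.

\textbf{(A5)} The parabolic equation \eqref{G1}. Extend $\eta$ to $\R$ so that $\eta'\geq c>0$ and all derivatives are bounded. For a smooth initial value and $u\in C([0,T];\mathcal V_K^3)$, equation \eqref{G1} has a unique solution in $C^1([0,T];C^\infty(\Omega))$. For each $s$, the map $u\mapsto\varrho\in C([0,T];H^s)$ is bounded and Lipschitz on bounded sets. The bounds for $\varrho$ and $\nabla\varrho$ are those of \cite[Chapter V]{LSU}. The rest follows from them by the usual $H^s$ energy estimates.

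\end{document}
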